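\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\bS}{{\boldsymbol\Sigma}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\BM}[1]{\bar H_{\operatorname{top}-#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Stable homology of toroidal compactifications]{An elementary computation of the stable homology of (partial) toroidal compactifications of $\A_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

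\begin{document}

\begin{abstract}
Grushevsky, Hulek and Tommasi described the stable Borel--Moore homology of a small additive collection of partial toroidal compactifications of $\A_g$ in terms of its irreducible cones. We give a short proof of their theorem. All boundary strata of a given rank are quotients of a single space, and a conjugation argument shows that this space has the stable cohomology of $\A_g$. The proof needs no vanishing theorem for local systems, no symplectic invariant theory and no plethysm.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, varieties are complex and (co)homology has rational coefficients. Let $\A_g$ be the moduli space of principally polarized abelian $g$-folds. Multiplying by a fixed elliptic curve gives maps $\A_g\to\A_{g+1}$, and by a theorem of Borel \cite{Bo1}
$$
R:=\varprojlim_g H^\bullet(\A_g)=\QQ[\lambda_1,\lambda_3,\lambda_5,\dots],
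$$
where $\lambda_i$, of degree $2i$, is the $i$-th Chern class of the Hodge bundle.

The corresponding limit for the Satake compactification was found by Charney and Lee \cite{CL}. Chen and Looijenga \cite{ChLo} gave homotopical models for both the Satake and the toroidal compactifications. Grushevsky, Hulek and Tommasi proved in \cite{GHT1} that the homology of the perfect cone compactification stabilizes near the top degree, $\operatorname{top}=g(g+1)$. In \cite{GHT2} they considered the partial compactifications $\A_g^\bS$ given by a collection of fans $\bS$, and determined the limit along Gysin maps of their Borel--Moore homology,
$$
\BM{\bullet}(\A_\infty^\bS):=\varprojlim_g\bar H_{g(g+1)-\bullet}(\A_g^\bS).
$$
Our purpose is to give a simpler proof of their main result. Its terminology is recalled in Section~\ref{sec:setup}.

\begin{thm}[{\cite[Theorem 2]{GHT2}}]\label{thm:main}
Let $\bS$ be a small additive collection of fans. For a cone $\sigma$, let $V_\sigma$ be its rational span and $G_\sigma\subset\GL(V_\sigma)$ its refined automorphism group. Let $V^\bS$ be the evenly graded vector space with
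$$
V^\bS_{2k}=\bigoplus_{\substack{[\sigma]\in[\bS]\\ \sigma\ \mathrm{irreducible}}}(\Sym^{k-\dim\sigma}V_\sigma)^{G_\sigma}.
$$
Then there is an isomorphism of graded $R$-modules
$$
\BM{\bullet}(\A_\infty^\bS)\cong R\otimes\Sym^\bullet(V^\bS).
$$
\end{thm}

The original proof, which is the only one we know of, has three stages. The first and longest is the computation of the stable cohomology of each boundary stratum \cite[Theorem 8.1]{GHT1}. Borel's vanishing theorem for nontrivial local systems and the representation theory of the symplectic group give the stable cohomology of the fiber powers of the universal abelian variety. One then works out the Leray spectral sequence of a torus bundle over such a power, which depends on the cone. In the second stage the strata are assembled by a parity argument, with attention to their stable ranges. In the third, Molien series of wreath products and plethysm reduce the sum over all cones to the irreducible ones.

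The main change here is in the first stage. Every stratum of rank $r$ is the quotient of one space $Y_g$, independent of the cone $\sigma$, by a finite extension $K_\sigma$ of a torus. We show that $Y_g$ has stable cohomology $R$: any further class, once restricted to a lower genus, is the value at $0$ of a polynomial that vanishes at all other integers. The stable cohomology of the stratum is then $R\otimes H^\bullet(BK_\sigma)$, with no differential to compute. The second stage can be carried out in the limit, where no ranges are needed. The third is replaced by a pair of mutually inverse maps. Apart from standard topology and the construction of $\A_g^\bS$, the only input is Borel's description of $R$.

The parity argument and the use of transversality are taken from \cite{GHT1,GHT2}, and we include their proofs. We do not claim the statement about $Y_g$ (Lemma~\ref{lm:key}) as new. It also follows from Borel's vanishing theorem, and it is a symplectic analogue of Quillen's theorem on block triangular matrices \cite{Qu}; for $r=1$ compare \cite{SW}. Our way of proving it, by combining unipotent conjugation with polynomiality, is in the spirit of Scorichenko's cancellation argument \cite{Sc}, which Djament \cite{Dj} applied to unitary and symplectic groups. The uniqueness of irreducible summands is stated in \cite{GHT2}. Our proof of it is modeled on Kneser's proof for definite lattices \cite{Kn}.

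\subsection*{The structure of the paper}
Section~\ref{sec:setup} fixes notation and describes the strata and the Gysin maps. Section~\ref{sec:strata} expresses the stable homology as a sum over all cones, and Section~\ref{sec:proof} identifies this sum with a symmetric algebra, which proves Theorem~\ref{thm:main}. Section~\ref{sec:range} is a complement that plays no part in the proof. There we recover the known fact that the limit is attained in codegree $k<g$.

\section{Partial compactifications and stabilization maps}\label{sec:setup}

We view elements of $\Sym^2(\RR^g)$ as symmetric matrices, on which $a\in\GL(g,\ZZ)$ acts by $q\mapsto aqa^t$. A \emph{cone} is a rational polyhedral cone of positive semidefinite matrices. Its \emph{support} $L_\sigma\subset\ZZ^g$ is the lattice of integral points in the sum of the images of its elements, and $\rank\sigma:=\rank L_\sigma$.

\begin{df}
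An \emph{admissible collection} $\bS=\{\Sigma_g\}$ is a sequence of $\GL(g,\ZZ)$-invariant fans in $\Sym^2(\RR^g)$, each with finitely many orbits of cones, such that for $r<g$ the cones of $\Sigma_g$ inside $\Sym^2(\RR^r)$ form $\Sigma_r$. It is \emph{additive} if it is closed under block direct sums of cones. It is \emph{small} if $2\dim\sigma\ge\rank\sigma+2$ whenever $\rank\sigma\ge2$.
\end{df}

We never use that the cones cover the positive definite matrices, so examples such as the matroidal locus are included.

An \emph{isomorphism} of cones is an isomorphism $L_\sigma\to L_\tau$ carrying $\sigma$ to $\tau$. Supports are primitive sublattices, so every isomorphism between cones of $\Sigma_g$ extends to $\ZZ^g$. Hence $[\bS]:=\varinjlim\Sigma_g/\GL(g,\ZZ)$ is the set of isomorphism classes of cones. Likewise the \emph{refined automorphism group} $G_\sigma$, the image in $\GL(V_\sigma)$ of the stabilizer of $\sigma$, is the image of $\Aut\sigma\subset\GL(L_\sigma)$. The group $\Aut\sigma$ is finite, since it fixes a positive definite element of $\Sym^2(L_\sigma\otimes\RR)$, namely the sum of the primitive ray generators. A nonzero cone is \emph{irreducible} if it is not isomorphic to a direct sum of two nonzero cones of $\bS$.

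Next we describe the cusp of rank $r$. Put $h=g-r$, let $e_1,\dots,e_g$, $f_1,\dots,f_g$ be the standard symplectic basis, and let $J$ be the span of $e_1,\dots,e_r$. Suppressing $r$ from the notation, we set
$$
\Gamma_g=\{\gamma\in\Sp(2g,\ZZ):\gamma e_i=e_i\text{ for }1\le i\le r\}.
$$
Let $N$ be the group of symplectic transformations acting trivially on $J$ and on $J^\perp/J$, and let $S$ be the additive group of symmetric $r\times r$ matrices. We have a semidirect product and a central extension
\begin{equation}\label{eq:group}
\Gamma_g=\Sp(2h,\ZZ)\ltimes N(\ZZ),\qquad
0\to S(\ZZ)\to N(\ZZ)\to\ZZ^{2h}\otimes\ZZ^r\to0,
\end{equation}
where $\Sp(2h,\ZZ)$ is the subgroup that also fixes $f_1,\dots,f_r$. There is a similar extension for $N(\QQ)$.

The action of $\Gamma_g\rtimes\GL(r,\ZZ)$ on the Siegel space $\HH_g$ extends to the contractible space
$$
D_g=S(\CC)\times\CC^{h\times r}\times\HH_h
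$$
of symmetric matrices whose lower right block lies in $\HH_h$. The group $\Gamma_g$ acts properly discontinuously, and we put
$$
Y_g=\Gamma_g\backslash D_g,\qquad T=S(\CC)/S(\ZZ).
$$
The group $T\rtimes\GL(r,\ZZ)$ acts on $Y_g$, preserving the fibers of $Y_g\to\A_h$. As an orbifold, $Y_g$ is a principal $T$-bundle over the $r$-th fiber power of the universal family over $\A_h$. In particular $T$ acts properly with finite stabilizers.

The following facts are part of the construction of $\A_g^\bS$; see \cite[Ch.~III]{AMRT} and \cite[Ch.~IV]{FC}.
\begin{itemize}
\item[(a)] The space $\A_g^\bS$ is the quotient of its level $3$ cover by $\Sp(2g,\ZZ/3)$. Up to this action, the local charts of the cover are open subsets of $T_{\Sigma_r}\times\CC^{h\times r}\times\HH_h$ for $0\le r\le g$. Here $T_{\Sigma_r}$ is the toric variety with torus $S(\CC)/3S(\ZZ)$ and fan $\Sigma_r$.
\item[(b)] The torus orbits define a stratification of $\A_g^\bS$, with one stratum $\beta_g(\sigma)$, of codimension $\dim\sigma$, for each $[\sigma]\in[\bS]$ of rank at most $g$. If we choose $\sigma$ with $L_\sigma=\ZZ^r$, and $T_\sigma\subset T$ is the subtorus with $H_1(T_\sigma)=V_\sigma$, then
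$$
\beta_g(\sigma)=Y_g/K_\sigma,\qquad K_\sigma:=T_\sigma\rtimes\Aut\sigma.
$$
\item[(c)] The Hodge bundle extends to $\A_g^\bS$. On $\beta_g(\sigma)$ it is an extension of a flat bundle by the Hodge bundle of $\A_h$, so there the classes $\lambda_i$ are pulled back from $\A_h$.
\end{itemize}
We set $\beta_g(\sigma)=\emptyset$ if $\rank\sigma>g$.

Stabilization is induced by $\tau\mapsto\operatorname{diag}(\tau,\tau_0)$ for a fixed $\tau_0\in\HH_1$. It gives $K_\sigma$-equivariant maps $Y_g\to Y_{g+1}$, and it preserves the classes $\lambda_i$. In the charts (a) it is the identity of $T_{\Sigma_r}$ times an embedding of complex manifolds. So on the level covers it is \emph{transverse}: locally it is an inclusion $W\times\{0\}\subset W\times B$, where $B$ is a complex ball and the strata of $W\times B$ are pulled back from $W$.

Over any locally closed union of strata, the orientation of $B$ therefore identifies the pull-back of the dualizing complex with a shift of the dualizing complex. The Gysin maps in Borel--Moore homology are the resulting pull-back maps (cf.\ \cite[Ex.~19.2.1]{Fu}). As such they are $R$-linear and commute with the long exact sequence of a closed union of strata and its complement. On a single stratum they are Poincar\'e dual to pull-back in cohomology. Taking invariants under the deck groups gives the Gysin maps for $\A_g^\bS$, with the same properties.

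\section{Stable classes on the strata}\label{sec:strata}

We begin with the space $Y_g$, whose definition involves no cone.

\begin{lm}\label{lm:key}
For every $r$, the projections $Y_g\to\A_{g-r}$ induce an isomorphism $R\cong\varprojlim_g H^\bullet(Y_g)$.
\end{lm}

\begin{proof}
Since $D_g$ is contractible, $H^\bullet(Y_g)=H^\bullet(\Gamma_g)$. By \eqref{eq:group} this is the direct sum of $H^\bullet(\Sp(2h,\ZZ))=H^\bullet(\A_h)$ and the kernel $I_g$ of restriction to $\Sp(2h,\ZZ)$. The decomposition is compatible with stabilization. It thus suffices to prove that every homogeneous class $x\in I_{g+r}$ restricts to zero on $\Gamma_g$.

For $1\le i\le r$ write $e_i'=e_{g+i}$ and $f_i'=f_{g+i}$. Consider the symplectic transformations
\begin{align*}
u&:\quad e_i\mapsto e_i-e_i',\qquad f_i'\mapsto f_i'+f_i,\\
v_t&:\quad e_i'\mapsto e_i'-te_i,\qquad f_i\mapsto f_i+tf_i'\qquad(t\in\QQ),
\end{align*}
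each of which fixes the remaining basis vectors. Let $\Delta\subset\Gamma_{g+r}$ be the subgroup fixing $e_i$ and $e_i'$ for $1\le i\le r$. It contains $\Gamma_g$ and is normalized by $u$. So for each $b\in\ZZ$ we have a homomorphism
$$
c_b:\Gamma_g\longrightarrow\Delta\subset\Gamma_{g+r},\qquad\gamma\longmapsto u^b\gamma u^{-b}.
$$
We must show that $c_0^*x=0$. This follows from the next two claims.

\emph{The class $c_b^*x$ is a polynomial function of $b$.} The group $\Delta$ has the form \eqref{eq:group} with $2r$ in place of $r$, and $u$ is a unipotent element of the corresponding group $\GL(2r,\ZZ)$. Thus $u$ commutes with $\Sp(2h,\ZZ)$. It acts unipotently on the two lattices in \eqref{eq:group}, and so also on their cohomology rings, which are exterior algebras. By the Hochschild--Serre spectral sequences of the two extensions in \eqref{eq:group}, it acts unipotently on each $H^k(\Delta)$. Hence $(u^*)^b=\sum_j\binom bj(u^*-1)^j$ is polynomial in $b$.

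\emph{The class $c_b^*x$ vanishes for $b\ne0$.} Enlarge $\Gamma_{g+r}=\Sp(2g,\ZZ)\ltimes N(\ZZ)$ to the discrete group $\widehat\Gamma=\Sp(2g,\ZZ)\ltimes N(\QQ)$. The inclusion $\ZZ^m\subset\QQ^m$ induces an isomorphism on rational cohomology, so the same two spectral sequences give $H^\bullet(\widehat\Gamma)=H^\bullet(\Gamma_{g+r})$. We may therefore regard $x$ as a class on $\widehat\Gamma$. Since $\Gamma_g$ fixes $f_i'$, the image of $c_b$ fixes
$$
u^bf_i'=f_i'+bf_i=b\,v_{1/b}(f_i).
$$
Now $v_{1/b}\in N(\QQ)$, so $c_b$ is conjugate in $\widehat\Gamma$ to a homomorphism whose image fixes $f_1,\dots,f_r$. That image lies in the factor $\Sp(2g,\ZZ)$, on which $x$ vanishes. Inner automorphisms act trivially on cohomology, and so $c_b^*x=0$.
\end{proof}

The cone now enters only through the group $K_\sigma$.

\begin{prop}\label{prop:stratum}
For every cone $\sigma$ of $\bS$ there is an isomorphism of graded $R$-modules
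$$
\varprojlim_g H^\bullet(\beta_g(\sigma))\cong R\otimes(\Sym^\bullet V_\sigma)^{G_\sigma},
$$
where $V_\sigma$ is placed in degree $2$.
\end{prop}

\begin{proof}
The group $K=K_\sigma$ acts properly on $Y_g$ with finite stabilizers. So $\beta_g(\sigma)=Y_g/K$ has the rational cohomology of the homotopy quotient $EK\times_KY_g$. The $K$-invariant projections $Y_g\to\A_{g-r}$ give maps
\begin{equation}\label{eq:bundles}
EK\times_KY_g\longrightarrow BK\times\A_{g-r}
\end{equation}
of fiber bundles over $BK$, compatible with stabilization. In the direct limit over $g$ they induce an isomorphism on the homology of the fibers, by Lemma~\ref{lm:key}. By the Serre spectral sequence they do so on the homology of the total spaces. Dualizing gives
$$
\varprojlim_g H^\bullet(\beta_g(\sigma))\cong R\otimes H^\bullet(BK),
$$
and this is $R$-linear by (c). Finally,
$$
H^\bullet(BK)=H^\bullet(BT_\sigma)^{\Aut\sigma}=(\Sym^\bullet V_\sigma^*)^{G_\sigma},
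$$
and a $G_\sigma$-invariant inner product identifies $V_\sigma^*$ with $V_\sigma$.
\end{proof}

To add up the strata, let $F_\sigma$ be $\Sym^\bullet V_\sigma$ with $\Sym^jV_\sigma$ placed in degree $2j+2\dim\sigma$. Put
$$
C^\bS=\bigoplus_{[\sigma]\in[\bS]}F_\sigma^{G_\sigma},
$$
where the zero cone is included. The summands with $\sigma$ irreducible make up $V^\bS$.

\begin{prop}\label{prop:sum}
If $\bS$ is small and admissible, then $\BM{\bullet}(\A_\infty^\bS)\cong R\otimes C^\bS$ as graded $R$-modules.
\end{prop}

\begin{proof}
By smallness a cone of dimension $d$ has rank at most $2d$, so there are finitely many classes of such cones. Let $U_g^d\subset\A_g^\bS$ be the open union of the strata of codimension at most $d$, with $U_g^{-1}=\emptyset$. Poincar\'e duality on the strata gives long exact sequences
\begin{multline}\label{eq:les}
\cdots\to\bigoplus_{\dim\sigma=d}H^{k-2d}(\beta_g(\sigma))\to\BM{k}(U_g^d)\to\BM{k}(U_g^{d-1})\\
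\to\bigoplus_{\dim\sigma=d}H^{k+1-2d}(\beta_g(\sigma))\to\cdots,
\end{multline}
where the sums run over classes in $[\bS]$. These sequences are compatible with the Gysin maps. Their terms are finite-dimensional, so they remain exact in the inverse limit over $g$.

Put $M_d=\varprojlim_g\BM{\bullet}(U_g^d)$. By Proposition~\ref{prop:stratum} and induction on $d$, each $M_d$ is concentrated in even degrees. The connecting maps therefore vanish, and we get exact sequences of graded $R$-modules
$$
0\to\bigoplus_{\dim\sigma=d}R\otimes F_\sigma^{G_\sigma}\to M_d\to M_{d-1}\to0.
$$
Again by induction, $M_{d-1}$ is free and the sequence splits. By \eqref{eq:les} we have $\BM{k}(\A_g^\bS)=\BM{k}(U_g^d)$ for all $g$ as soon as $2d\ge k$. Letting $d$ grow proves the claim.
\end{proof}

\section{Direct sums of cones and the proof of the main Theorem}\label{sec:proof}

It remains to identify $C^\bS$ with $\Sym^\bullet(V^\bS)$. The point is that the irreducible summands of a cone are unique as subcones, and not merely up to isomorphism.

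\begin{df}
A \emph{splitting} of a cone $\sigma$ of $\bS$ is an unordered decomposition $L_\sigma=\bigoplus L_i$ into nonzero sublattices, such that the image of each extremal ray of $\sigma$ lies in one of the spaces $L_i\otimes\RR$.
\end{df}

Given a splitting, we have $\sigma=\bigoplus\sigma_i$, where $\sigma_i=\sigma\cap\Sym^2(L_i\otimes\RR)$ has support $L_i$. By semidefiniteness each $\sigma_i$ is a face of $\sigma$, so it belongs to $\bS$. Thus splittings are the same as decompositions of $\sigma$ into a direct sum of nonzero cones of $\bS$.

\begin{lm}\label{lm:unique}
Every cone of $\bS$ has exactly one splitting with irreducible summands.
\end{lm}

\begin{proof}
Existence follows by induction on the rank. Let $\{L_i\}$ and $\{L_j'\}$ be two such splittings, with projections $p_i,p_j'\in\operatorname{End}(L_\sigma)$. On the image of an extremal ray, each projection is either zero or the identity. These images span $L_\sigma\otimes\RR$, so the projections commute. Hence $L_i=\bigoplus_j(L_i\cap L_j')$, and the nonzero terms form a splitting of $\sigma_i$. As $\sigma_i$ is irreducible, $L_i$ lies in a single $L_j'$. By symmetry the two splittings coincide.
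\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify invariants of the finite groups $G_\sigma$ with coinvariants. Then $C^\bS$ is the vector space generated by symbols $[\sigma,a]$, linear in $a\in F_\sigma$, subject to the relations $[\sigma,a]=[\tau,\varphi a]$ for all isomorphisms $\varphi:\sigma\to\tau$. Since $V_{\sigma\oplus\tau}=V_\sigma\oplus V_\tau$, we have $F_{\sigma\oplus\tau}=F_\sigma\otimes F_\tau$ as graded spaces. For irreducible cones $\sigma_1,\dots,\sigma_m$, with $m\ge0$, consider the rule
$$
[\sigma_1,a_1]\cdots[\sigma_m,a_m]\quad\longleftrightarrow\quad[\sigma_1\oplus\dots\oplus\sigma_m,\;a_1\otimes\dots\otimes a_m].
$$

Read from left to right, it defines a graded linear map $\Sym^\bullet(V^\bS)\to C^\bS$. Indeed, the direct sum lies in $\bS$ by additivity, and permutations and isomorphisms of the summands induce isomorphisms of the sum.

Read from right to left, it defines a linear map $C^\bS\to\Sym^\bullet(V^\bS)$. Indeed, by Lemma~\ref{lm:unique} every cone is the sum of its irreducible summands, and an isomorphism of cones maps the summands of one isomorphically onto those of the other, in some order.

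The two maps are mutually inverse, and Proposition~\ref{prop:sum} gives the theorem.
\end{proof}

\begin{rem}
Smallness was used only in the first sentence of the proof of Proposition~\ref{prop:sum}. So Theorem~\ref{thm:main} holds for every additive collection with finitely many classes of cones in each dimension.
\end{rem}

\section{The stable range}\label{sec:range}

Theorem~\ref{thm:main} concerns the limit over $g$. It is also known from which genus on this limit is attained (\cite{GHT1}, \cite[Theorem 1]{GHT2}). We show that this too reduces to a statement about $Y_g$. Only here do we need the following three general results.
\begin{itemize}
\item (Borel \cite{Bo2}, with the range of \cite[Theorem 2]{Ts}.) For an algebraic representation $W$ of $\Sp(2h)$ and $p<h$, we have $H^p(\Sp(2h,\ZZ),W)=R^p\otimes W^{\Sp(2h)}$. The reference assumes $h\ge3$. For $h\le2$ we use only the case $p=0$ and the vanishing of $H^1(\Sp(4,\ZZ),\QQ)$.
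\item (Nomizu \cite{No}.) There is a natural isomorphism $H^q(N(\ZZ),\CC)=H^q(\mathfrak n)$, where $\mathfrak n$ is the Lie algebra of $N(\CC)$.
\item (Kostant \cite[Theorem 5.14]{Ko}.) Let $\rho=(g,g-1,\dots,1)$. Every irreducible $\GL(r)\times\Sp(2h)$-summand of $H^q(\mathfrak n)$ has highest weight $w\rho-\rho$, where $w$ is a signed permutation such that exactly $q$ positive roots of $\Sp(2g)$ pair negatively with $w\rho$.
\end{itemize}

\begin{prop}
If $\bS$ is small and admissible, then the projection $\BM{k}(\A_\infty^\bS)\to\BM{k}(\A_g^\bS)$ is an isomorphism for $k<g$.
\end{prop}

\begin{proof}
Suppose that $\Sp(2h)$ acts trivially on a summand of $H^q(\mathfrak n)$. Then $w\rho$ ends in $(h,\dots,1)$. Its first $r$ entries have absolute values $h+1,\dots,g$ in some order, and they decrease because $w\rho-\rho$ is dominant for $\GL(r)$. If they are all positive, then $w=1$ and $q=0$. If the $i$-th is negative, then $w\rho$ pairs negatively with the $2h+1$ roots $2\varepsilon_i$ and $\varepsilon_i\pm\varepsilon_j$, $j>r$. So $H^q(\mathfrak n)$ has no $\Sp(2h)$-invariants for $0<q\le2h$.

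By Borel's theorem and the Hochschild--Serre spectral sequence, the split injection $H^p(\A_h)\to H^p(Y_g)$ is therefore bijective for $p<h$. Hence \eqref{eq:bundles} induces an isomorphism on $H^p$ for $p<h$. It follows that $H^p(\beta_g(\sigma))$ equals its limit for $p<g-\rank\sigma$.

If $d=\dim\sigma>0$, then smallness gives $\rank\sigma<2d$. So for $k\le g$ the groups $H^{k-2d}(\beta_g(\sigma))$ equal their limits; when $\rank\sigma>g$ both vanish, the degree being negative. The result now follows from \eqref{eq:les} and the five lemma by induction on $d$, starting with Borel's theorem for $U_g^0=\A_g$.
\end{proof}

\end{document}
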